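\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\title{On Tian's criterion for Fano varieties with mild singularities}
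\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Tian's criterion remains sharp, or nearly so, when the singularities are restricted. In every dimension $n\ge 3$ there is a canonical Fano variety with alpha invariant $\frac{n}{n+1}$ that is not K-polystable, and this range is optimal. For large $n$ we give $\bQ$-factorial terminal examples, as well as K-unstable terminal Fano varieties whose alpha invariants are exponentially close to $\frac{n}{n+1}$. We also construct K-unstable Fano manifolds whose equivariant alpha invariants are $1-O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Tian \cite{Tia87} proved that a Fano manifold $X$ of dimension $n$ is K\"ahler--Einstein as soon as $\alpha_G(X)>\frac{n}{n+1}$ for some compact group $G$ of automorphisms. We only need finite groups, for which the invariant has the following algebraic description \cite[Appendix A]{CS08}.

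\begin{defn}
Let $X$ be a $\bQ$-Fano variety, that is, a complex projective klt variety with $-K_X$ ample. For a finite group $G$ acting on $X$, set
\[
\alpha_G(X):=\inf\{\lct(X;D)\mid 0\le D\sim_\bQ -K_X,\ D \text{ is $G$-invariant}\}.
\]
We write $\alpha(X)$ when $G$ is trivial.
\end{defn}

\begin{thm}[\cite{Tia87,DK01,OS12,Fuj19a}]\label{thm:tian}
A $\bQ$-Fano variety $X$ of dimension $n\ge2$ with $\alpha(X)\ge\frac{n}{n+1}$ is K-semistable. It is K-stable if the inequality is strict or if $X$ is smooth.
\end{thm}

Y.~Liu and Zhuang \cite[Theorem 1.3]{LZ22} found Gorenstein canonical Fano varieties with $\alpha=\frac{n}{n+1}$ that are not K-polystable, for $n=4$ and $n\ge7$. They also found K-unstable ones with $\alpha=\frac{n-1}{n}$, for $n\ge14$. Recently J.~Liu and Wu \cite{LW26} gave K-unstable $\bQ$-Fano varieties with $\alpha>\frac{n-1}{n}$, and Wu and Zeng \cite{WZ26} realized in this way every rational number in $(0,\frac n{n+1})$ for $n\ge3$. The examples of \cite{LZ22} are not terminal. Those of \cite{WZ26}, and those of \cite{LW26} with $n\geq4$, are not canonical (Remark \ref{rem:earlier}).

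Our main result fills the missing dimensions $3$, $5$ and $6$, and shows that both phenomena occur for terminal singularities.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every $n\ge3$ there is an $n$-dimensional Fano variety with canonical singularities which has $\alpha$-invariant $\frac n{n+1}$ and is not K-polystable.
\item For every $n\ge10^4$ there are $n$-dimensional Fano weighted hypersurfaces $X$ and $Y$ such that:
\begin{enumerate}
\item $X$ and $Y$ are terminal, $\bQ$-factorial and of Picard number one;
\item $\alpha(X)=\frac n{n+1}$ and $X$ is not K-polystable;
\item $\frac n{n+1}-2^{-n/400}<\alpha(Y)<\frac n{n+1}$ and $Y$ is K-unstable.
\end{enumerate}
\end{enumerate}
\end{thm}

The range in (1) is optimal, since a klt del Pezzo surface with $\alpha=\frac23$ is K-stable \cite[Corollary 3.7]{LZ22}. In (2c) some gap is unavoidable for fixed $n$: terminal Fano varieties are bounded \cite{Bir21}, so $\min\{\alpha,1\}$ takes finitely many values on them \cite[Theorem 1.1]{BLX22}. The next result shows that, for infinitely many $n$, one cannot also ask $X$ to be Gorenstein. In these dimensions it extends Fujita's theorem \cite{Fuj19a} beyond the smooth case.

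\begin{thm}\label{thm:gor}
Let $n\ge2$ be such that $n+1$ is a prime power. Then every Gorenstein terminal Fano variety $X$ of dimension $n$ with $\alpha(X)=\frac n{n+1}$ is K-stable.
\end{thm}

For the equivariant invariant in Tian's original criterion we can remove the singularities altogether.

\begin{thm}\label{thm:smooth}
Let $N\ge5$ be a prime and $n\ge 2(N-1)$. Then there are a K-unstable Fano manifold $X$ of dimension $n$ and a finite group $G$ acting on it with $\alpha_G(X)\ge1-\frac2{N-1}$.
\end{thm}

The bound is $1-\frac4n$ when $n=2(N-1)$, and the prime number theorem gives $1-\frac{4+o(1)}n$ in general. Hence the optimal constant in the criterion of \cite{Tia87} for manifolds is $1-\Theta(1/n)$.

As in \cite{LZ22,LW26,WZ26}, the singular examples come from hypersurfaces that are linear in one variable. For Theorem \ref{thm:main}(1) we divide the hypersurface of \cite{LZ22} by a cyclic group, so that a fixed point argument replaces the hypertangent estimates. For Theorem \ref{thm:main}(2) we need weights that are large enough to control $\alpha$, but which still give terminal singularities. They come from an Egyptian fraction whose denominators grow slowly (Lemma \ref{lem:numbers}).

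We have not optimized the bound $10^4$, but our method does not reach low dimensions. There is no terminal example as in (2b) for $n\le3$ \cite[Corollary 3.7]{LZ22}. We leave the following open.

\begin{que}
\leavevmode
\begin{enumerate}
\item Is there, for each $n\ge4$, a terminal Fano $n$-fold with $\alpha=\frac n{n+1}$ that is not K-stable?
\item Are there K-unstable Fano manifolds with $\alpha(X)$ arbitrarily close to $1$, with no group action?
\end{enumerate}
\end{que}

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:fuj} proves Theorem \ref{thm:gor}. Section \ref{sec:lct} contains the estimates on hypersurfaces. In Section \ref{sec:con} we construct the examples and prove Theorems \ref{thm:main} and \ref{thm:smooth}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}
The ground field is $\bC$ and the terminology is that of \cite{KM98}. We use the following facts freely, together with inversion of adjunction \cite{KM98,Kaw07} and Nadel vanishing \cite[\S9.4]{Laz04}.
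\begin{itemize}
\item Being lc, or klt, is preserved by convex combinations of boundaries, and can be tested on a finite crepant cover.
\item A pair $(X,D)$ is lc (resp.\ klt) at a smooth point where $\mult D\le1$ (resp.\ $<1$).
\item If $X$ is projective and $-(K_X+D)$ is ample, then the non-klt locus of $(X,D)$ is connected.
\item Let $D\geq 0$ be a $\bQ$-divisor on $\bA^n$, homogeneous for positive weights $b_i$. If $(\bA^n,D)$ is lc (resp.\ klt) off the origin and $\deg D\le\sum b_i$ (resp.\ $<$), then it is lc (resp.\ klt).
\end{itemize}

\subsection{K-stability}
Let $v$ be a divisorial valuation on a $\bQ$-Fano variety $X$, with log discrepancy $A_X(v)$. Set
\[
S_X(v):=\frac1{\vol(-K_X)}\int_0^\infty\vol(-K_X-tv)\,dt .
\]
This is also the limit of the average of $v/m$ over a basis of $H^0(X,-mK_X)$ compatible with $v$ \cite{BJ20}.

\begin{thm}[\cite{Fuj19b,Li17,BX19}]\label{thm:val}
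The variety $X$ is K-stable $($resp.\ K-semistable$)$ if and only if $A_X(v)>S_X(v)$ $($resp.\ $\ge)$ for all divisorial $v$.
\end{thm}

If $n\ge2$, $\alpha(X)=\frac n{n+1}$ and $X$ is not K-stable, then $X$ is not K-polystable \cite[Corollary 3.2]{LZ22}. So in Theorem \ref{thm:main} it is enough to rule out K-stability.

\subsection{Initial forms}
The initial form of a polynomial is its part of lowest weight.

\begin{lem}\label{lem:deg}
Let $V=(z^k+h=0)\subset\bA^1\times\bA^r$. Give the coordinates of $\bA^r$ nonnegative rational weights $w$ such that $w(h)>0$ and the initial form $h_0$ of $h$ is reduced. Give $z$ the weight $w(h)/k$. Let $\varphi$ have initial form $z^j\psi$ with $\psi\in\bC[\bA^r]$, and let $P\in\bA^r$ be a point where all coordinates of positive weight vanish. If $c>0$ and
\[
\bigl(\bA^r,\ (1-\tfrac1k)\dv h_0+c\,(\tfrac jk\dv h_0+\dv\psi)\bigr)
\]
is lc $($resp.\ klt$)$ at $P$, then so is $(V,c\dv\varphi)$ at $(0,P)$.
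\end{lem}

\begin{proof}
The weights define a $\bG_m$-action fixing $(0,P)$. It degenerates $(V,c\dv\varphi)$ to $((z^k+h_0=0),c\dv(z^j\psi))$, which is a finite crepant cover of the displayed pair. Apply inversion of adjunction to the total space of the degeneration.
\end{proof}

\section{Fujita's characterization in the terminal case}\label{sec:fuj}

We start from the following structure theorem.

\begin{thm}[\cite{Fuj19a}, {\cite[Theorem 3.1]{LZ22}}]\label{thm:fuj}
Let $X$ be an $n$-dimensional $\bQ$-Fano variety with $\alpha(X)=\frac n{n+1}$ that is not K-stable. Then there is a plt blow-up $\sigma\colon Y\to X$ of a point, with exceptional divisor $F$ of log discrepancy $n$, such that $-K_Y-F$ is ample and $-K_Y-2F$ is semiample. The latter defines a morphism $\pi\colon Y\to Z$ with one-dimensional fibers and general fiber $\bP^1$, and $\pi|_F$ is an isomorphism.
\end{thm}

We identify $Z$ with $F$. Let $S\subset F$ be a prime divisor. Transversally to $S$, the plt pair $(Y,F)$ is $(\bA^2,(x=0))/\frac1k(1,q)$ with $k=k_S\ge1$ and $\gcd(k,q)=1$.

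\begin{lem}\label{lem:fiber}
Assume that $X$ is terminal and $n\ge 2$. For each $S$ there is a positive integer $\nu_S$ such that every prime divisor of $Y$ over $S$ has multiplicity $k_S/\nu_S$ in $\pi^*S$, and some exceptional divisor over $X$ has log discrepancy $(n+1)/\nu_S$.
\end{lem}

\begin{proof}
Cut $Z$ by general hyperplanes. This does not change multiplicities or discrepancies, so we may treat $Y$ as a surface over a curve, smooth away from $F$, and $S$ as a point. Since $F$ is $\pi$-ample, every component $C$ of the fiber over $S$ passes through the point $S\in F$. If $k=1$, then the fiber is reduced and irreducible, because it has intersection number $1$ with $F$. In this case we take $\nu_S=1$ and the divisor $F$.

Let $k>1$, and let $E_1,\dots,E_r$ be the exceptional chain of the minimal resolution. The strict transform of $F$ meets the fiber only along $E_1$, which has multiplicity one. As $K_Y\cdot C=-2F\cdot C<0$, the strict transform $\widetilde C$ is a $(-1)$-curve. The fiber is a tree with normal crossings. Hence $\widetilde C$ meets the rest of it at one point, transversally, on some $E_i$.

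Each $E_j$ is given by a primitive vector $(\mu_j,\mu_j')\in\bZ^2+\bZ\frac1k(1,q)$. Here $\mu_j$ is the order of $F$ along $E_j$, and $\mu'_j$ is the log discrepancy of $E_j$ for $(Y,F)$. Thus $F\cdot C=\mu_i$ and $(K_Y+F)\cdot C=-\mu_i'$. Since $(K_Y+2F)\cdot C=0$, we get $\mu_i=\mu_i'$. So $i$ does not depend on $C$, and by primitivity $\mu_i=1/\nu_S$ for an integer $\nu_S$. The log discrepancy of $E_i$ over $X$ is $\mu_i'+n\mu_i=(n+1)/\nu_S$.

Let $m_j$ be the multiplicity of $E_j$ in the fiber, and put $m_0=0$. Then $m_1=1$ and $m_{j-1}+m_{j+1}=-E_j^2\,m_j$ for $j<i$. The numbers $k\mu_j'$ satisfy the same recursion with the same initial values, so $m_i=k/\nu_S$. The $(-1)$-curve $\widetilde C$ has the same multiplicity as $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gor}]
Suppose that $X$ is not K-stable, and let $n+1$ be a power of the prime $p$. Exceptional divisors over $X$ have integral log discrepancy at least $2$. By Lemma \ref{lem:fiber}, every $\nu_S$ divides $\nu:=(n+1)/p$.

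Choose a rational function on $Y$ with divisor $F+R$, where $F\not\subset\Supp R$, and set $M:=R|_F$. Then $\sigma^*(-K_X)\sim_\bQ(n+1)(F+\pi^*M)$. The coefficient of $S$ in $M$ lies in $\frac1{k_S}\bZ$. So $D:=\nu(\pi^*M-R)$ is an integral divisor by Lemma \ref{lem:fiber}. It satisfies
\[
D\sim_\bQ\tfrac1p\sigma^*(-K_X),\qquad D|_F=0 .
\]
The local class group $\bZ/k_S$ is detected by the fractional part of the restriction to $F$, so $D$ is Cartier at the generic point of each $S$. The sheaf $\cO_Y(D)/\cO_Y(D-F)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, and is therefore isomorphic to $\cO_F$. As $D-F-K_Y$ is ample, $H^1(Y,\cO_Y(D-F))=0$. Hence $|D|\ne\emptyset$. Pushing forward gives a nonzero effective integral divisor $\sim_\bQ-\frac1pK_X$. Thus $\alpha(X)\le\frac1p<\frac n{n+1}$, a contradiction.
\end{proof}

\section{Log canonical thresholds on hypersurfaces}\label{sec:lct}

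Let $V$ be a normal hypersurface in a projective space, with hyperplane class $H$, and let $0\le D\sim_\bQ\lambda H$. Pukhlikov \cite[Proposition 5]{Puk02} proved that
\begin{equation}\label{eq:puk}
\mult_CD\le\lambda\quad\text{for every complete curve $C$ in the smooth locus of $V$.}
\end{equation}
The next lemma is a version of the projection argument of Cheltsov and Park \cite{CP02}.

\begin{lem}\label{lem:hyp}
Let $r\ge2$.
\begin{enumerate}
\item An effective $\bQ$-divisor of degree $<r$ on $\bP^r$ has no isolated non-klt point.
\item Let $V\subset\bP^{r+1}$ be a normal hypersurface of degree $d$, and let $0\le D\sim_\bQ\lambda H$ with $\lambda<\min\{1,r/d\}$. If $(V,D)$ is klt near the singular locus of $V$, then it is klt.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add a general hyperplane and use connectedness. In (2) the non-klt locus is finite by \eqref{eq:puk}. Suppose it contains a point $y$. A general projection $V\to\bP^r$ is \'etale at $y$, and its fiber through $y$ meets $\Supp D$ only at $y$. The push-forward of $D$ then has degree $\lambda d<r$ and an isolated non-klt point, contradicting (1).
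\end{proof}

\begin{lem}\label{lem:pencil}
Let $c\ge4$, and let $\Phi$ be the blow-up of $\bP^c$ along a smooth complete intersection $\Gamma$ of two hypersurfaces of degree $c$. If $0\le D\sim_\bQ-\lambda K_\Phi$ with $\lambda<1-\frac2c$, then $(\Phi,D)$ is klt.
\end{lem}

\begin{proof}
The image $\overline D$ of $D$ in $\bP^c$ has degree $\lambda(c+1)<c$. A fiber $V$ of $\Phi\to\bP^1$ is a hypersurface of degree $c$. It is smooth along the ample divisor $\Gamma$, so its singularities are isolated. Write $D=tV+D'$ with $V\not\subset\Supp D'$. Then $t<1$ and $D'|_V\sim_\bQ\lambda H$.

Let $y$ be a smooth point of $V$. A general hyperplane section $V'$ of $V$ through $y$ is smooth, and $(V',D'|_{V'})$ is klt by Lemma \ref{lem:hyp}(2). By inversion of adjunction, $(\Phi,D)$ is klt at $y$. Only finitely many points remain, and none lies over $\Gamma$. Lemma \ref{lem:hyp}(1), applied to $\overline D$, finishes the proof.
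\end{proof}

We now turn to the hypersurfaces used for Theorem \ref{thm:main}. Take variables $x_0,z,u_1,\dots,u_n$ of degrees $b_0,d/k,b_1,\dots,b_n$, with $\gcd(b_1,\dots,b_n)=1$. Consider a weighted hypersurface of degree $d$
\begin{equation}\label{eq:shape}
X=\bigl(z^k+x_0f(u)+g(u)=0\bigr),
\end{equation}
with $f$ reduced. Assume that its affine cone is normal and that $\bG_m$ acts on the cone freely in codimension one. Then $-K_X=\cO_X(I)$ with $I=b_0+d/k+\sum_{i\ge1} b_i-d$, and singularities of pairs can be computed on the punctured cone. Put
\[
A:=I-\frac{b_0}k=\sum_{i\ge1}b_i-\Bigl(1-\frac1k\Bigr)\deg f,
\]
and assume $A>0$. We call the point $(z=u=0)$ the \emph{vertex}. The following computation is essentially contained in \cite[\S5]{LZ22} and \cite[Propositions 3.4 and 3.5]{LW26}.

\begin{lem}\label{lem:vertex}
\leavevmode
\begin{enumerate}
\item There is a divisorial valuation $v$ centered at the vertex with $v(\dv u_i)=b_i$, $A_X(v)=A$ and $S_X(v)=\frac n{n+1}I$. In particular, $\lct(X;\frac I{b_1}\dv u_1)\le A/I$.
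\item Let $D=\frac\lambda\delta\dv\varphi$ with $\varphi$ homogeneous of degree $\delta$. Then there is a homogeneous $\bQ$-divisor $D'\ge0$ on $\bA^n$ of degree $\le\lambda$ with the following property. If $(\bA^n,(1-\frac1k)\dv f+D')$ is lc $($resp.\ klt$)$, then so is $(X,D)$ at the vertex. If a diagonal group preserves $X$ and $D$, then it preserves $D'$.
\end{enumerate}
\end{lem}

\begin{proof}
The slice $x_0=1$ of the cone is a cyclic cover of $\bA^n$ branched along $f+g=0$. Let $v$ extend the monomial valuation with weights $b_i$. Then $v(z)=(d-b_0)/k$, and the ramification formula gives $A_X(v)=A$.

A section of degree $\delta$ is uniquely a sum $\varphi=\sum x_0^iz^j\psi_{ij}(u)$ with $0\le j<k$. A nonzero term has valuation $\delta-(ki+j)b_0/k$, and these numbers are distinct. The space of possible $\psi_{ij}$ for a term of valuation $t\delta$ has dimension
\[
\frac{(t\delta)^{n-1}}{(n-1)!\,b_1\cdots b_n}+o(\delta^{n-1}).
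\]
Hence $S_X(v)=I\int_0^1t^n\,dt\big/\int_0^1t^{n-1}\,dt$, proving (1).

For (2), let $x_0^iz^j\psi$ be the term of least valuation and put $D'=\frac\lambda\delta(\frac jk\dv f+\dv\psi)$. Its degree is $\lambda v(\varphi)/\delta\le\lambda$. Now apply Lemma \ref{lem:deg}.
\end{proof}

\begin{rem}\label{rem:earlier}
At the vertex of a hypersurface $(x_0f=g)$, the weighted blow-up given by the degrees of the other variables, divided by $\deg x_0$, has log discrepancy $I/\deg x_0$. This equals $\frac14$ in \cite[\S3]{LW26} and is at most $\frac{n-1}{n^3}$ in \cite[\S3]{WZ26}. For both examples in \cite[Theorem 1.3]{LZ22}, the ordinary blow-up of the singular point is crepant.
\end{rem}

\section{Main constructions}\label{sec:con}

\subsection{Canonical examples}
Let $n\ge3$ and let $\omega$ be a primitive $n$-th root of unity. Let $G=\bZ/n$ act by $u_i\mapsto\omega^iu_i$ for $1\le i\le n$, fixing $x_0$ and $z$. Put $f=\sum u_i^n$ and $S=(f=0)\subset\bP^{n-1}$. Let $g(u)$ be a general $G$-invariant form of degree $n+1$, and set
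\[
\hX=(z^{n+1}+x_0f+g=0)\subset\bP^{n+1},\qquad X=\hX/G .
\]
Here $I=1$ and $A=\frac n{n+1}$.

\begin{lem}\label{lem:can}
The hypersurface $\hX$ is smooth away from its vertex, $\hX\to X$ is \'etale in codimension one, and $X$ is canonical.
\end{lem}

\begin{proof}
For the first claim it suffices to show that $S\cap(g=0)$ is smooth. By Bertini's theorem we need only look at base points of the invariant forms. Consider the stratum where exactly the coordinates indexed by $J\subset\bZ/n$ are nonzero, and suppose it lies in the base locus. Let $K$ be the subgroup generated by $J-J$. The sums of $n$ elements of $J$ fill out $K$. So for each $l\in K$ some invariant monomial is $u_l$ times a monomial of degree $n$ in the variables indexed by $J$. In particular $K\cap J=\emptyset$. Since $|K|\ge|J|$ exceeds the dimension of the stratum, the derivatives $\partial g/\partial u_l$, $l\in K$, have no common zero on it. The derivatives $\partial f/\partial u_l$ vanish there, so $df$ and $dg$ are independent.

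Let $\gamma\in G$ have order $r>1$, and let $P$ be a smooth point of $\hX$ in the eigenspace with eigenvalue $\chi$. The eigenvalues of $\gamma$ on $T_P\bP^{n+1}\oplus\bC$ are the $r$-th roots of unity, each taken $n/r$ times, and two more copies of $\chi^{-1}$. The eigenvalue on the normal line of $\hX$ is $\chi^{-n-1}=\chi^{-1}$. So the age of $\gamma$ on $T_P\hX$ is at least $\frac nr\cdot\frac{r-1}2\ge1$. Thus $\gamma$ is not a reflection, and $X$ is canonical away from the vertex by the Reid--Tai criterion \cite{Rei87}.

At the vertex, the divisor $(z=0)$ is a hypersurface in $\bA^n$ with an ordinary $n$-fold point, which is lc. Hence $(\hX,\dv z)$ is lc there. The function $z/x_0$ is invariant, so $X$ has a Cartier divisor through the image of the vertex forming an lc pair. Therefore every divisor centered at that point has log discrepancy at least $1$.
\end{proof}

\begin{prop}\label{prop:can}
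We have $\alpha(X)=\frac n{n+1}$, and $X$ is not K-stable.
\end{prop}

\begin{proof}
We have $\alpha(X)=\alpha_G(\hX)\le\frac n{n+1}$ by Lemma \ref{lem:vertex}(1). The valuation $v$ is $G$-invariant, so its restriction to $\bC(X)$ has the same invariants $A$ and $S$. They are equal, and $X$ is not K-stable.

Let $\lambda<\frac n{n+1}$ and let $0\le D\sim_\bQ\lambda H$ be $G$-invariant. We claim that $(\hX,D)$ is klt. By Lemma \ref{lem:hyp}(2) it suffices to check this at the vertex. Let $D'$ be given by Lemma \ref{lem:vertex}(2), and view $\Delta=\frac n{n+1}S+D'$ as a divisor on $\bP^{n-1}$. As $\deg\Delta<n$, we only need to show that $(\bP^{n-1},\Delta)$ is klt.

Away from $S$ this holds because $\deg D'<1$. Write $\Delta=tS+D''$ with $S\not\subset\Supp D''$, so that $t<1$. The pair $(S,D''|_S)$ is klt outside a finite set, by \eqref{eq:puk} if $n\ge4$ and trivially if $n=3$. So the non-klt locus of $\Delta$ is a finite subset of $S$. If it is nonempty, then by connectedness it is a single point, which is fixed by $G$. But the fixed points of $G$ are the coordinate points, and none of them lies on $S$.
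\end{proof}

\subsection{Terminal examples}
We first list the numerical conditions that we need. We write $\{t\}$ for the fractional part of $t$.

\begin{defn}\label{def:adm}
Let $n\ge4$ and $s_1,\dots,s_{n-1},e\ge2$ be integers. Put
\[
s=\max_j s_j,\qquad L=\operatorname{lcm}(s_1,\dots,s_{n-1}),\qquad \eta=1-\frac1n-\sum_j\frac1{s_j}.
\]
We call these data \emph{admissible} if:
\begin{enumerate}
\item[(A1)] each value of $s_j$ occurs at least three times;
\item[(A2)] $\sum_j\{\ell/s_j\}>1$ for every integer $\ell\not\equiv0,1\pmod L$;
\item[(A3)] $ne$ divides $L$, $s\ge n$, $e\ge s^2$, and $0\le e\eta<\frac1n$.
\end{enumerate}
\end{defn}

Given admissible data, put $b=L/e$ and take variables of degrees
\[
\deg x_0=\deg x_1=b,\qquad\deg z=(L+b)/n,\qquad\deg y_j=L/s_j\quad(1\le j\le n-1).
\]
Group the $y_j$ into blocks according to the value of $s_j$. Let each of $f_0(y)$ and $f_1(y)$ be a sum, over the blocks, of a general form of degree $s_j$ in the variables of that block. We study the hypersurface
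\begin{equation}\label{eq:X}
X=\bigl(z^n+x_0(f_0+x_1^e)+x_1f_1=0\bigr).
\end{equation}
It has the form \eqref{eq:shape} with $k=n$ and $u=(x_1,y)$, and
\[
I=b\bigl(1+\tfrac1n-e\eta\bigr),\qquad A=b(1-e\eta).
\]

Suppose that $\exp(2\pi i\theta)\ne1$ fixes a point where some $x_i$ or $y_j$ is nonzero. Then $\ell=L\theta$ is a multiple of $e$ or of some $s_j$, so $\ell\not\equiv0,1\pmod L$. By (A2),
\begin{equation}\label{eq:age}
\sum_j\{\theta\deg y_j\}>1 .
\end{equation}
In particular this element moves a whole block, hence at least three variables. So $\bG_m$ acts on the cone freely in codimension one, and the degrees of $x_1,y_1,\dots,y_{n-1}$ have no common factor.

At a singular point of the cone we have
\[
z=0,\qquad f_0=-x_1^e,\qquad f_1=-ex_0x_1^{e-1},\qquad x_0\,df_0+x_1\,df_1=0 .
\]
Euler's formula gives $x_0f_0+x_1f_1=0$, so $x_0x_1=0$. It follows that the singular locus consists of the $x_0$-axis and $(x_0=x_1=z=f_0=f_1=0)$. It has codimension $4$ in the cone. By \cite[XI, Corollaire 3.14]{Gro68}, the coordinate ring is factorial. Thus $X$ is $\bQ$-factorial of Picard number one, and Lemma \ref{lem:vertex} applies.

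\begin{prop}\label{prop:term}
The variety $X$ in \eqref{eq:X} is terminal.
\end{prop}

\begin{proof}
We use the toric method of \cite[\S4]{Rei87}. Up to rescaling the variables, the equation $Q$ of $X$ is a general combination of its monomials. Take a toric resolution of the ambient space that resolves this linear system. By Bertini's theorem, the strict transform of $X$ is smooth and transversal to the toric strata.

A toric divisor is given by a vector of nonnegative weights
\[
w=(w_0,w_1,w_z,\omega_1,\dots,\omega_{n-1})
\]
on $(x_0,x_1,z,y)$. At least one entry is zero, and $w$ is congruent modulo $\bZ^{n+2}$ to $\theta$ times the vector of degrees, for some $\theta\in\bQ$. By adjunction, its trace on the strict transform of $X$ has log discrepancy
\[
a(w)=w_0+w_1+w_z+\sum\omega_j-w(Q).
\]
We must prove $a(w)>1$ when $w\neq 0$ is not a coordinate vector. The coordinate point of $z$ is not on $X$, so we may assume that one of $w_0,w_1,\omega_j$ is zero. By \eqref{eq:age}, either $w$ is integral or $\sum\omega_j>1$.

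\smallskip
\emph{Case 1: some $\omega_j$ is zero.} Then $w(Q)\le\min\{w_0,w_1\}$, so
\[
a(w)\ge\max\{w_0,w_1\}+w_z+\sum\omega_j .
\]
The right side exceeds $1$ unless $w=(1,1,0,\dots,0)$. For that vector $w(Q)=0$ and $a(w)=2$.

\smallskip
\emph{Case 2: all $\omega_j>0$ and $w_1=0$.} Then $w(Q)\le w_0$, so $a(w)\ge\sum\omega_j>1$.

\smallskip
\emph{Case 3: all $\omega_j>0$, $w_1>0$ and $w_0=0$.} Now $\ell=L\theta$ is a multiple of $e$ and $w_1$ is an integer. Modulo $\bZ$ we have $w_z\equiv(\ell+\ell/e)/n$ and $\omega_j\equiv\ell/s_j$. Hence
\[
W:=w(Q)=\min\{nw_z,\ ew_1,\ \min_j s_j\omega_j\}
\]
is an integer, and
\begin{align*}
a(w)&=w_1-\eta W+\Bigl(w_z-\frac Wn\Bigr)+\sum_j\Bigl(\omega_j-\frac W{s_j}\Bigr)\\
&\ge w_1(1-e\eta)+\Bigl(w_z-\frac Wn\Bigr)+\sum_j\Bigl\{\frac{\ell-W}{s_j}\Bigr\}.
\end{align*}
All three terms are nonnegative and $1-e\eta>1-\frac1n$. So we are done if $w_1\ge2$. We are also done if $\ell\not\equiv W\pmod L$, because by (A2) the last sum is then at least $\sum1/s_j>\frac12$.

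In the remaining case $W$ is a multiple of $e$ and $W\le e$. If $W=0$, then $w$ is integral and $a(w)\ge n$. If $W=e$, then $\ell\equiv e\pmod{ne}$. This gives $w_z-W/n\equiv\frac1n\pmod\bZ$, so $a(w)\ge1-e\eta+\frac1n>1$.
\end{proof}

\begin{prop}\label{prop:alpha}
The variety $X$ in \eqref{eq:X} satisfies
\[
\alpha(X)=\frac AI=1-\frac1{n+1-ne\eta}.
\]
It is not K-stable, and it is K-unstable if $\eta>0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:vertex}(1) and Theorem \ref{thm:val} give everything except $\alpha(X)\ge A/I$. By factoriality and convexity, it suffices to show that $(X,D)$ is lc for $D=\frac A\delta\dv\varphi$, where $\varphi$ is irreducible of degree $\delta$. The variables $y_j$ and $z$ have degree at least $L/s$, and (A3) gives
\begin{equation}\label{eq:small}
\frac A{L/s}\le\frac se\le\frac1s\le\frac1n .
\end{equation}
So a homogeneous divisor of degree $\le A$ has ordinary degree $\le\frac1s$ in these variables.

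\smallskip
\emph{Step 1: the vertex.} Let $D'$ be given by Lemma \ref{lem:vertex}(2), and put
\[
\Delta=(1-\tfrac1n)\dv(f_0+x_1^e)+D'.
\]
Its degree is at most the sum of the weights of $\bA^n$, so it suffices to check that it is lc off the origin. There $\dv(f_0+x_1^e)$ is smooth. At a point with $x_1\ne0$, restricting to $x_1=\mathrm{const}$ and using \eqref{eq:small} gives $\mult D'\le\frac1n$. Hence $\mult\Delta\le1$.

The coefficient of $(x_1=0)$ in $\Delta$ is at most $A/b\le1$. The rest of $\Delta$ restricts to $(x_1=0)$ with multiplicity at most $1$ off the origin, again by \eqref{eq:small}. Inversion of adjunction completes this step.

\smallskip
\emph{Step 2: the points with $x_0=x_1=0$.} Let $U=\bA^{n-1}\setminus\{0\}$, and write $f_\lambda=\lambda_0f_0+\lambda_1f_1$ for $\lambda\in\bP^1$. By generality, at most one block of $f_\lambda$ defines a singular projective hypersurface, and that one has a single node. By (A1), the Hessian of $f_\lambda$ has rank at least $2$ at every singular point of $\dv f_\lambda$ in $U$. So $(U,\dv f_\lambda)$ is lc for all $\lambda$.

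Apply Lemma \ref{lem:deg} with weight $n$ on $x_0,x_1$, weight $1$ on $z$ and weight $0$ on $y$. Then $h_0=x_0f_0+x_1f_1$. If we represent $\varphi$ by a polynomial of degree $<n$ in $z$, its initial form has the shape $z^j\psi(x,y)$. So it suffices to prove that $\Delta=(1-\frac1n)\dv h_0+D'$ is lc on $\bA^2\times U$, where $D'\ge0$ has total degree $A$ and is homogeneous in $x$ and in $y$ separately. The ordinary degree of $D'$ is at most $1$ in $x$ and at most $\frac1n$ in $y$.

The blow-up of $\{0\}\times U$ is a line bundle over $\bP^1\times U$. The crepant pull-back of $\Delta$ is the pull-back of a divisor $\overline\Delta$ on $\bP^1\times U$, plus the zero section with coefficient at most $1-\frac1n$. Each fiber $\{\lambda\}\times U$ has coefficient at most $1$ in $\overline\Delta$. The rest of $\overline\Delta$ restricts to that fiber as $(1-\frac1n)\dv f_\lambda+D''$, with $\mult D''\le\frac1n$ everywhere. This is lc by convexity. By inversion of adjunction $\overline\Delta$ is lc, and so is $\Delta$.

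\smallskip
\emph{Step 3: all other points.} Let $P$ be such a point. We work on a slice $x_0=1$ or $x_1=1$ of the cone, which is smooth at $P$. Let $(\lambda_0,\lambda_1)$ be the $x$-coordinates of $P$. The linear form $\lambda_1x_0-\lambda_0x_1$ is prime, by Eisenstein's criterion. On the slice it cuts out
\[
V=(z^n+f_\lambda(y)+\lambda_0\lambda_1^e=0)\subset\bA^n,
\]
a hypersurface of ordinary degree at most $s$. If $\varphi$ is not proportional to this linear form, then we estimate as in \cite{JK01}. B\'ezout's theorem and \eqref{eq:small} give
\[
\mult_PD\le\mult_P(D\cdot V)\le s\cdot\tfrac1s=1 .
\]

Otherwise $D=(1-e\eta)V$, and we may assume that $V$ is singular at $P$. Then $z=0$ and $df_\lambda=0$ at $P$. This forces $f_\lambda=0$, then $\lambda_0\lambda_1=0$, and then $y=0$. So $P$ is the coordinate point of $x_1$. There $(z,y)$ are local coordinates, and $V=(z^n+f_1=0)$ is an isolated weighted homogeneous singularity. Its log canonical threshold is $\frac1n+\sum\frac1{s_j}=1-\eta\ge1-e\eta$.
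\end{proof}

It remains to find admissible data.

\begin{lem}\label{lem:numbers}
Let $n\ge10^4$ and $a=\lfloor n/100\rfloor$. There are admissible data with $\eta=0$, and also admissible data with $0<e\eta<150(5/6)^a$.
\end{lem}

\begin{proof}
Fix $\varepsilon\in\{0,1\}$. For $p\in\{2,3,5\}$ and $1\le i\le a$, consider integers $r_{p,i}$ with $p<r_{p,i}\le2p$. For fixed $p$, the sums $\sum_ir_{p,i}/p^i$ represent every class in $p^{-a}\bZ/\bZ$. By the Chinese remainder theorem we can arrange that
\[
\sum_{p,i}\frac{r_{p,i}}{p^i}=\tau-\frac\varepsilon{30^a}\qquad\text{with }\tau\in\bZ .
\]
The left side lies strictly between $4$ and $\frac{19}2$, so $5\le\tau\le9$. Next choose integers $r_0,r_1$ with
\[
30(r_0+1)+r_1=(28-\tau)n,\qquad30<r_1\le90 .
\]
There are two solutions, and their values of $r_0+r_1$ differ by $29$. We take the one for which
\[
2m:=n-1-r_0-r_1-\sum r_{p,i}
\]
is even. We have $\frac n2<r_0\le\frac{23}{30}n$ and $\sum r_{p,i}\le20a\le\frac n5$. Hence $2m\ge\frac n{30}-91>4$.

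Let the $n-1$ exponents $s_j$ be as follows.
\[
\begin{array}{c|cccc}
\text{exponent}&n&30n&30m&30p^i\\ \hline
\text{number of copies}&r_0&r_1&2m&r_{p,i}
\end{array}
\]
Condition (A1) is clear. Summing the reciprocals gives
\[
\frac1n+\sum_j\frac1{s_j}=\frac{28-\tau}{30}+\frac2{30}+\frac{\tau-\varepsilon30^{-a}}{30},
\]
so $\eta=\varepsilon30^{-a-1}$.

For (A2), suppose that $\sum\{\ell/s_j\}\le1$. Since $r_0>n/2$, we have $\ell\equiv\kappa\pmod n$ with $\kappa\in\{0,1\}$. Assume that $\ell\equiv\kappa\pmod t$, and that the exponent $tq$ occurs more than $q$ times. Then $\ell\equiv\kappa\pmod{tq}$: otherwise $\{\ell/(tq)\}\ge1/q$, and these terms alone sum to more than $1$. Apply this with $(t,q)=(n,30)$, then with $(30,m)$, and then with $(30p^{i-1},p)$ for $i=1,\dots,a$. We obtain $\ell\equiv\kappa\pmod L$.

For (A3), note that $a\ge100$, so
\[
(6/5)^a>2^{a/4}>15000(a+1)>150n .
\]
In particular $s=30\cdot5^a$. The integer $L/n$ is divisible by $30^{a+1}/\gcd(30^{a+1},n)$. This number is at least $30^{a+1}/n>s^2$ and has no prime factor above $5$. So it has a divisor $e$ with $s^2\le e<5s^2$. Then $e\eta<5s^2/30^{a+1}=150(5/6)^a<\frac1n$.
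\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemma \ref{lem:can} and Proposition \ref{prop:can}. For (2), let $X$ and $Y$ be the hypersurfaces \eqref{eq:X} given by Lemma \ref{lem:numbers}, with $\eta=0$ and $\eta>0$ respectively. In view of Propositions \ref{prop:term} and \ref{prop:alpha}, it remains to note that
\[
0<\frac n{n+1}-\alpha(Y)=\frac{ne\eta}{(n+1)(n+1-ne\eta)}<\frac{e\eta}n<\Bigl(\frac56\Bigr)^{a+1}<2^{-n/400}.\qedhere
\]
\end{proof}

\subsection{Smooth examples}
Let $N\ge5$ be a prime, $c=N-1$, and $\zeta$ a primitive $N$-th root of unity. Let $W\to\bP^c$ be the toric $\bP^c$-bundle with the following Cox coordinates:
\begin{itemize}
\item base coordinates $t_i$, $i\in\bZ/N$, of class $P$;
\item fiber coordinates $z$ of class $H$, and $x_l$, $l\in(\bZ/N)^\times$, of class $H-P$.
\end{itemize}
Then $H+P$ is ample and $-K_W=(c+1)H+P$. Let $\sigma$ multiply $x_l$ by $\zeta^l$. Choose a general form $q(x)$ of degree $c$, put $q_i(x)=q(\sigma^ix)$, and set
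\[
f=\sum_lx_l^{c-1}x_{2l},\qquad g=z^c+\sum_it_i^cq_i(x).
\]
Extend $\sigma$ so that it fixes $z$ and permutes the $t_i$ cyclically in the same way as the $q_i$. Let $G$ be generated by $\sigma$ and by the group $\mu_c^N$ that scales the $t_i$ by $c$-th roots of unity. Both $f$ and $g$ are $G$-invariant. Let $X$ be the blow-up of $W$ along $(f=g=0)$, with exceptional divisor $E$ and projection $\pi\colon X\to\bP^c$. Put $\Pi_j=(\sum_i\zeta^{ij}t_i^c=0)\subset\bP^c$.

\begin{lem}\label{lem:smooth}
The variety $X$ is a Fano manifold of dimension $2c$. The fiber of $\pi$ over a general point of $\bP^c$, or over a general point of any $\Pi_j$, is as in Lemma \ref{lem:pencil}.
\end{lem}

\begin{proof}
At a critical point of $f$, the monomials $m_l=x_l^{c-1}x_{2l}$ satisfy $(c-1)m_l+m_{l/2}=0$. So they all vanish, and the equations $\partial f/\partial x_l=0$ then give $x=0$. Thus $S=(f=0)\subset\bP^{c-1}$ is smooth.

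The fixed points of $\sigma$ on $\bP^{c-1}$ are the coordinate points, and $q$ does not vanish at them. Every other orbit consists of $N$ points, which impose independent conditions on forms of degree $N-1$. By generic smoothness, the divisors $(q_i=0)$ on $S$ are smooth and meet transversally. The Jacobian criterion now shows that $(f=g=0)$ is smooth. The class $cH-E$ is base point free and ample over $W$, so $-K_X=(H+P)+(cH-E)$ is ample.

For the last claim we need a smooth member of the linear system
\[
\Bigl\{\sum\gamma_iq_i\ \Big|\ \sum\zeta^{ij}\gamma_i=0\Bigr\}
\]
on $S$. At a base point, $(q_i(x))_i$ is proportional to $(\zeta^{ij})_i$. For a point not fixed by $\sigma$ this imposes $N-1>\dim S$ conditions on $q$, so no such point is a base point. Suppose that a coordinate point is a base point, and let $\beta\ne0$ be the differential of $q|_S$ there in the standard chart. The member $q_0-\zeta^{-j}q_1$ has differential $\beta-\sigma^*\beta$. This is nonzero, since $\sigma$ fixes no nonzero cotangent vector. Bertini's theorem concludes the proof.
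\end{proof}

\begin{prop}\label{prop:smooth}
The manifold $X$ is K-unstable, and $\alpha_G(X)\ge1-\frac2c$.
\end{prop}

\begin{proof}
Let $v$ be the order of vanishing along $(x=0)\subset W$. This locus misses $(g=0)$, so $A_X(v)=c$. The space $H^0(X,-mK_X)$ consists of the forms of class $-mK_W$ in the ideal $(f,g)^m$. Since $g$ is monic in $z$, it is the direct sum of the spaces of forms
\[
z^jg^i\psi(x,t),\qquad0\le j<c,\qquad f^{\max\{m-i,0\}}\mid\psi .
\]
Write $ci+j=(c+1-\tau)m$. Then $\psi$ has degree $\tau m$ in $x$ and degree $(1+\tau)m$ in $t$, and $v=\tau m$ on this summand. Up to a constant factor, its dimension is $\rho(\tau)m^{2c-1}+O(m^{2c-2})$, where
\[
\rho(\tau)=\min\{\tau,1\}^{c-1}(1+\tau)^c .
\]
So $S_X(v)$ is the barycenter of $\rho$ on $[0,c+1]$. The density $(1+\tau)^c$ on $[-1,c+1]$ has barycenter $c$, and $\rho$ is obtained from it by removing mass from $[-1,1]$. Hence $S_X(v)>c$, and $X$ is K-unstable.

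Now let $\lambda<1-\frac2c$, and let $0\le D\sim_\bQ-\lambda K_X$ be $G$-invariant. Suppose that the multiplier ideal $\cJ$ of $D$ is nontrivial. The ideal $\cI=\pi_*\cJ$ defines a nonempty subscheme $B\subset\bP^c$, supported on the image of the non-klt locus. By Lemmas \ref{lem:pencil} and \ref{lem:smooth}, $B\ne\bP^c$. Nadel vanishing gives $R^i\pi_*\cJ=0$ for $i>0$, and
\[
H^i(\bP^c,\cI(k))=0\qquad\text{for }i>0,\ k\ge0 .
\]
In particular $\cI(c)$ is globally generated. For $k\ge0$, the value $\chi(\cO_B(k))$ is the dimension of the space of forms of degree $k$ modulo $H^0(\cI(k))$.

We use a divisibility argument in the manner of \cite{CS11}. For $1\le k\le c-1$, the monomials of degree $k$ in $t$ have distinct $\mu_c^N$-characters, and $\sigma$ permutes them freely. So $N$ divides $\chi(\cO_B(k))$, whereas $\chi(\cO_B)=1$. The Hilbert polynomial of $B$ is integer valued of degree less than $N$, so it can be reduced modulo $N$. The reduction is nonzero and has $c-1$ roots. Thus $B$ contains a divisor. The reduced divisorial part of $B$ is cut out by a $G$-semi-invariant form of degree at most $c$. The only such forms are the equations of the $\Pi_j$, so $B$ contains some $\Pi_j$.

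Let $\Phi$ be the fiber over a general point of $\Pi_j$. Near $\Phi$ write $D=\mu\,\pi^*\Pi_j+D'$ with $\Phi\not\subset\Supp D'$. The effective cone of $W$ is spanned by $H-P$ and $P$, and $-K_W=(c+1)(H-P)+(c+2)P$. Hence $\mu\le\lambda(c+2)/c<1$. By Lemma \ref{lem:pencil}, the pair $(\Phi,D'|_\Phi)$ is klt. By inversion of adjunction, $(X,D)$ is klt near $\Phi$. This contradicts $\Pi_j\subset B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Proposition \ref{prop:smooth} is the case $n=2c$. To raise the dimension by one, take $X\times\bP^1$ with the group $G\times(\bZ/2)^2$, where $(\bZ/2)^2$ acts faithfully on $\bP^1$. The pull-back of $v$ still destabilizes. Let $0\le D\sim_\bQ-\lambda K_{X\times\bP^1}$ be invariant, with $\lambda<1-\frac2c$. Its non-klt locus misses the general fiber over $\bP^1$ and is connected. If it were nonempty, it would lie over a single point of $\bP^1$ fixed by $(\bZ/2)^2$. There is no such point.
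\end{proof}

\begin{thebibliography}{BLX22}

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[CP02]{CP02} I. Cheltsov and J. Park, \emph{Total log canonical thresholds and generalized Eckardt points}, Sb. Math. \textbf{193} (2002).

\bibitem[CS08]{CS08} I. Cheltsov and C. Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math. Surveys \textbf{63} (2008).

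\bibitem[CS11]{CS11} I. Cheltsov and C. Shramov, \emph{On exceptional quotient singularities}, Geom. Topol. \textbf{15} (2011).

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001).

\bibitem[Fuj19a]{Fuj19a} K. Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[Fuj19b]{Fuj19b} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[Gro68]{Gro68} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[JK01]{JK01} J. M. Johnson and J. Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier \textbf{51} (2001).

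\bibitem[Kaw07]{Kaw07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[LW26]{LW26} J. Liu and X. Wu, \emph{K-unstable varieties with large alpha-invariants}, arXiv:2612.13662.

\bibitem[LZ22]{LZ22} Y. Liu and Z. Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. \textbf{245} (2022); arXiv:1903.04719.

\bibitem[OS12]{OS12} Y. Odaka and Y. Sano, \emph{Alpha invariant and K-stability of $\bQ$-Fano varieties}, Adv. Math. \textbf{229} (2012).

\bibitem[Puk02]{Puk02} A. V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002).

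\bibitem[Rei87]{Rei87} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, 1987.

\bibitem[Tia87]{Tia87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem[WZ26]{WZ26} X. Wu and W. Zeng, \emph{The alpha-spectrum of K-unstable $\bQ$-Fano varieties in dimension at least three}, arXiv:2612.41840.

\end{thebibliography}

\end{document}
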